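\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ow}[1]{\widetilde{#1}}

\begin{document}

\title[Relative compactness of graphs]{Relative compactness of graphs without Gelfand theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Georgakopoulos, Haeseler, Keller, Lenz and Wojciechowski compares four notions of relative compactness for an infinite weighted graph and relates the associated metric completions to the Royden compactification. We give a short, self-contained proof of the whole theorem. It rests on three elementary estimates and on the fact that a continuous bijection between compact Hausdorff spaces is a homeomorphism. No functional analysis is needed, and the parts originally stated for a vanishing killing term are obtained for every summable one.
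\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Infinite graphs on which every function of finite energy is bounded behave in many ways like bounded Euclidean domains. Georgakopoulos, Haeseler, Keller, Lenz and Wojciechowski \cite{GHKLW} named them canonically compactifiable. Such graphs and their Royden boundaries have since appeared in a number of works on boundary value problems and spectral theory, see, e.g., \cite{HS,KLSW,NP}. The purpose of this note is to give a simpler proof of the theorem which places them among the other notions of relative compactness.

We first describe the result, leaving the definitions to Sections~\ref{s:setup} and~\ref{s:topology}. A graph $(b,c)$ over a countable set $X$ carries a path metric $d$, the square root $\varrho$ of the resistance metric, and the class $\M$ of metrics which are intrinsic for some finite measure. This leads to four conditions:
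\begin{itemize}
\item[$(A)$] The space $(X,d)$ is totally bounded.
\item[$(B)$] The space $(X,\varrho)$ is totally bounded.
\item[$(C)$] The space $(X,\sigma)$ is totally bounded for every $\sigma\in\M$.
\item[$(D)$] Every function of finite energy is bounded.
\end{itemize}
The theorem in question is \cite[Theorem~4.23]{GHKLW}. For $c\equiv0$, it asserts that
$$(A)\Longrightarrow(B)\Longrightarrow(C)\Longrightarrow(D)$$
and that $(A)$, $(B)$ and $(C)$, in this order, yield continuous surjections
$$\ov X^d\stackrel{\iota}{\longrightarrow}\ov X^\varrho\stackrel{\kappa}{\longrightarrow}R\stackrel{\lambda}{\longrightarrow}\ov X^\sigma$$
fixing $X$. Here, $R$ is the Royden compactification and $\kappa$ is a homeomorphism. Several of these assertions are made for arbitrary $c$. All of them are contained in Theorem~\ref{t:main} below.

Most of the original proof is spent on $\kappa$ and $\lambda$, see Subsections~4.2, 4.3, 4.5 and Appendix~B of \cite{GHKLW}. There, $R$ is built from the characters of a Banach algebra, a second space $K$ is built from the characters of a $C^\ast$-algebra, $X$ is shown to be dense in each, and the two spaces are identified. The map $\kappa$ is then defined through characters, with separate cases for unital and non-unital algebras. The map $\lambda$ comes from the Stone--Weierstrass theorem and Gelfand duality.

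Our observation is that none of these steps is needed, because $\varrho$ and $\sigma$ are both of the form
$$\sup_{f\in\F}|f(x)-f(y)|$$
for a family $\F$ of functions of finite energy. Such a family serves as a system of coordinates on the completion, and its bounded members extend to $R$ by definition. Each of the maps simply sends a point to the point with the same coordinates. In particular, we never use that the bounded functions of finite energy form an algebra. The estimates are proven in Section~\ref{s:analysis} and the theorem in Section~\ref{s:topology}. Section~\ref{s:complements}, which is not needed for the theorem, gives brief proofs of $(D)\Longrightarrow(C)$ and of $K=R$.

\medskip

The tools are old, and we now indicate where they come from. Comparing compactifications inside a product space goes back to \v{C}ech \cite{Cech}. Compactifications defined by an arbitrary family of functions are due to Constantinescu and Cornea \cite{CC}, see Loeb \cite{Loeb} as well, and the use of distance functions as coordinates is the idea behind the embeddings of Fr\'echet and Kuratowski. Parts (a) and (b) of Lemma~\ref{l:estimates}, and the implications drawn from them, are essentially as in \cite{GHKLW}; we reprove them. Part (c) uses an ultrametric which Lenz, Puchert and Schmidt \cite{LPS} introduced for another purpose.

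Among later works, the closest to our treatment of $\kappa$ is that of Jorgensen and Tian \cite[Section~4.2]{JT}, who show that the functions of finite energy are uniformly dense in the continuous functions on a compact resistance completion. Puchert \cite{Puc} proved $(D)\Longrightarrow(C)$ for $c\equiv0$, quoting \cite{GHKLW} for the opposite direction. We know of no earlier proof of the complete theorem other than the original one.

\section{The set up: Graphs, energy and metrics}\label{s:setup}

This section fixes the notation, which follows \cite{GHKLW}.

\subsection{Graphs and energy}
Throughout, $X$ is a countably infinite set. A \emph{graph} $(b,c)$ over $X$ consists of a symmetric function $b:X\times X\to[0,\infty)$ with
$$b(x,x)=0,\qquad \deg(x):=\sum_{y\in X}b(x,y)<\infty,\qquad x\in X,$$
and a \emph{killing term} $c:X\to[0,\infty)$. We call $c$ \emph{summable} if $c(X):=\sum_x c(x)$ is finite. A \emph{path} is a sequence $(x_0,\dots,x_n)$ of distinct vertices with $b(x_{i-1},x_i)>0$ for all $i$. As in \cite{GHKLW}, graphs are assumed to be connected but need not be locally finite.

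The \emph{energy} of $f:X\to\C$ is
$$\ow Q(f)=\frac12\sum_{x,y\in X}b(x,y)|f(x)-f(y)|^2+\sum_{x\in X}c(x)|f(x)|^2 .$$
We put
$$\ow D=\{f:\ow Q(f)<\infty\},\qquad \E=\{f:\ow Q(f)\le1\},\qquad \B=\ow D\cap\ell^\infty(X).$$
Thus, $\ow D$ consists of the multiples of elements of $\E$. The indicator function $1_x$ of a vertex has energy $\deg(x)+c(x)$ and so lies in $\B$.

\subsection{Metrics}
For $x,y\in X$, let
$$d(x,y)=\inf\sum_{i=1}^n\frac1{b(x_{i-1},x_i)},\qquad
\varrho(x,y)=\sup_{f\in\E}|f(x)-f(y)|,$$
where the infimum runs over all paths from $x$ to $y$. Connectedness makes $d$ finite, and $1_x\in\ow D$ makes $\varrho$ positive off the diagonal. By the inequality $\varrho^2\le d$ proven below, both are therefore metrics. For $L>0$, scaling gives
\begin{equation}\label{e:lip}
|f(x)-f(y)|\le L\,\varrho(x,y)\qquad\text{whenever }\ow Q(f)\le L^2 .
\end{equation}

A metric $\sigma$ on $X$ is \emph{intrinsic} for a measure $m$, in the sense of \cite{FLW}, if
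$$\frac12\sum_{y\in X}b(x,y)\sigma(x,y)^2\le m(x),\qquad x\in X.$$
The left hand side is itself an admissible choice of $m$. Hence, the set $\M$ of metrics which are intrinsic for some finite measure consists exactly of the metrics with
$$W(\sigma):=\frac12\sum_{x,y\in X}b(x,y)\sigma(x,y)^2<\infty .$$

We write $\ov X^\delta$ for the completion of $X$ in a metric $\delta$. It is compact precisely when $(X,\delta)$ is totally bounded.

\section{Analysis: Three estimates}\label{s:analysis}

The following lemma collects what we need to know about the energy.

\begin{lemma}\label{l:estimates} Let $(b,c)$ be a graph over $X$.
\begin{itemize}
\item[(a)] We have $\varrho^2\le d$.
\item[(b)] If $\sigma\in\M$ and $\sigma\le1$, then $\ow Q(\sigma(z,\cdot))\le W(\sigma)+c(X)$ for all $z\in X$.
\item[(c)] For every $f\in\ow D$, there is a $\sigma\in\M$ with $|f(x)-f(y)|\le\sigma(x,y)$ for all $x,y\in X$.
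\end{itemize}
\end{lemma}

\begin{proof}
(a) For $f\in\E$ and a path from $x$ to $y$, the Cauchy--Schwarz inequality gives
$$|f(x)-f(y)|^2\le\Big(\sum_{i=1}^n b(x_{i-1},x_i)|f(x_{i-1})-f(x_i)|^2\Big)\sum_{i=1}^n\frac1{b(x_{i-1},x_i)},$$
and the first factor is at most $\ow Q(f)\le1$.

(b) Insert $|\sigma(z,x)-\sigma(z,y)|\le\sigma(x,y)$ and $\sigma(z,x)\le1$ into the definition of $\ow Q$.

(c) Choose $a:X\to(0,\infty)$ with $\sum_x\deg(x)a(x)^2\le1$. Put $\sigma(x,x)=0$ and
$$\sigma(x,y)=\max\{|f(x)-f(y)|,\,a(x),\,a(y)\},\qquad x\ne y.$$
For $z\notin\{x,y\}$, each of the three entries is at most $\sigma(x,z)+\sigma(z,y)$, so $\sigma$ is a metric. Bounding $\sigma^2$ by the sum of the squares of the entries, we get $W(\sigma)\le\ow Q(f)+1$.
\end{proof}

\textbf{Remark.} In \cite{GHKLW}, the role of (c) is played by the pseudometric $|f(x)-f(y)|$. As $(C)$ concerns metrics, one then has to perturb $f$ to an injective function. This is indicated in a remark there and carried out in \cite[Section~2.2]{LPS}. Taking the maximum with the ultrametric $\max\{a(x),a(y)\}$ avoids this step.

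\section{Topology: Comparing compactifications}\label{s:topology}

We now prove two lemmas which do not involve the graph, construct $R$, and deduce the theorem.

\subsection{Functions as coordinates}
By a \emph{compactification} of $X$ we mean a compact Hausdorff space containing the set $X$ as a dense subset. We do not ask that $X$ be discrete in it. A map between compactifications is \emph{canonical} if it is continuous and is the identity on $X$. By denseness, there is at most one such map. It is automatically onto, since its range is compact and contains $X$.

We say that a family $\F$ of functions on $X$ \emph{extends} to a compactification $Y$ if each member has a continuous extension to $Y$, which we denote by the same letter. If, moreover, these extensions separate the points of $Y$, we call $\F$ a \emph{system of coordinates} on $Y$.

\begin{lemma}\label{l:compare}
Let $Y$ and $Z$ be compactifications of $X$. If a system of coordinates $\F$ on $Z$ extends to $Y$, then there is a canonical map $Y\to Z$. If $\F$ is also a system of coordinates on $Y$, this map is a homeomorphism.
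\end{lemma}

\begin{proof}
Give $\C^\F$ the product topology. The formula $p\mapsto(f(p))_{f\in\F}$ defines continuous maps $e_Y:Y\to\C^\F$ and $e_Z:Z\to\C^\F$ which agree on $X$. By compactness and denseness, both have the same range, namely the closure of the image of $X$. As $e_Z$ is injective and $Z$ is compact, $e_Z$ is a homeomorphism onto this range. Hence, $e_Z^{-1}\circ e_Y$ is canonical. If $\F$ separates the points of $Y$, then $e_Y$ is a homeomorphism onto the range as well.
\end{proof}

\begin{lemma}\label{l:coordinates}
Let $\delta$ be a totally bounded metric on $X$ and let $\F$ be a family of functions with $\delta(x,y)=\sup_{f\in\F}|f(x)-f(y)|$ for all $x,y\in X$. Then, $\F$ is a system of coordinates on $\ov X^\delta$.
\end{lemma}

\begin{proof}
Each $f\in\F$ is $1$-Lipschitz and so has a $1$-Lipschitz extension to $\ov X^\delta$. Let $\delta(p,q)>4\varepsilon>0$ and choose $x,y\in X$ within distance $\varepsilon$ of $p$ and $q$, respectively. Then, $\delta(x,y)>2\varepsilon$, so $|f(x)-f(y)|>2\varepsilon$ for some $f\in\F$. This forces $f(p)\ne f(q)$.
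\end{proof}

\subsection{The Royden compactification $R$}

\begin{definition}\label{d:R}
The \emph{Royden compactification} $R$ of $(b,c)$ is the compactification of $X$ on which $\B$ is a system of coordinates.
\end{definition}

By Lemma~\ref{l:compare}, it is unique up to a canonical homeomorphism. To see that it exists, map $X$ into $\C^\B$ by $x\mapsto(f(x))_{f\in\B}$. This map is injective because $1_x\in\B$. The closure of its range is compact by Tychonoff's theorem, and the projections onto the factors are the required extensions.

This is the customary description of $R$, compare \cite[Chapter~VI]{Soa} and \cite[Section~4]{KLSW}. The definition in \cite{GHKLW} is worded differently, and Appendix~\ref{a:R} checks that it gives the same space.

\subsection{The main theorem}

\begin{theorem}\label{t:main}
Let $(b,c)$ be a graph over $X$ and let $(A)$--$(D)$ be the conditions from the introduction. Then,
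$$(A)\Longrightarrow(B)\Longrightarrow(D)\qquad\text{and}\qquad(C)\Longrightarrow(D).$$
If $c$ is summable, in particular if $c\equiv0$, then also $(B)\Longrightarrow(C)$.

In each of the following cases, the identity of $X$ has a unique continuous extension between the indicated spaces, and this extension is onto:
\begin{itemize}
\item $\iota:\ov X^d\to\ov X^\varrho$, if $(A)$ holds;
\item $\kappa:\ov X^\varrho\to R$, if $(B)$ holds;
\item $\lambda:R\to\ov X^\sigma$, if $(C)$ holds, $c$ is summable and $\sigma\in\M$;
\item $\gamma:\ov X^\varrho\to\ov X^\sigma$, if $(B)$ holds, $c$ is summable and $\sigma\in\M$.
\end{itemize}
Moreover, $\kappa$ is a homeomorphism.
\end{theorem}

\begin{proof}
Replacing $\sigma\in\M$ by $\min\{\sigma,1\}\in\M$ affects neither total boundedness nor the topological space $\ov X^\sigma$. So, whenever $\sigma\in\M$ is given, we may assume $\sigma\le1$.

\smallskip

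$(A)\Longrightarrow(B)$: This follows from $\varrho^2\le d$.

$(B)\Longrightarrow(D)$ and $(C)\Longrightarrow(D)$: A function in $\ow D$ is Lipschitz for $\varrho$ by \eqref{e:lip}, and for some $\sigma\in\M$ by Lemma~\ref{l:estimates}~(c). On a totally bounded space, Lipschitz functions are bounded.

$(B)\Longrightarrow(C)$: Choose $L>0$ with $L^2\ge W(\sigma)+c(X)$. By Lemma~\ref{l:estimates}~(b), we can apply \eqref{e:lip} to $f=\sigma(x,\cdot)$ and obtain $\sigma\le L\varrho$.

\smallskip

In each of the four cases, both spaces are now known to be compactifications of $X$. Hence, uniqueness and surjectivity are automatic, and it remains to produce the maps.

\smallskip

\emph{The map $\iota$.} By Lemma~\ref{l:coordinates}, $\E$ is a system of coordinates on $\ov X^\varrho$. Its members are uniformly continuous for $d$, as $\varrho^2\le d$, and so extend to $\ov X^d$. Lemma~\ref{l:compare} gives $\iota$.

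\emph{The map $\kappa$.} Again, $\E$ is a system of coordinates on $\ov X^\varrho$. It is also one on $R$ since, by $(D)$, the set $\B=\ow D$ consists of the multiples of elements of $\E$. Lemma~\ref{l:compare} gives the homeomorphism $\kappa$.

\emph{The map $\lambda$.} We have $\sigma(x,y)=\sup_{z\in X}|\sigma(z,x)-\sigma(z,y)|$. By Lemma~\ref{l:coordinates}, the functions $\sigma(z,\cdot)$ form a system of coordinates on $\ov X^\sigma$. They lie in $\B$ by Lemma~\ref{l:estimates}~(b) and so extend to $R$. Lemma~\ref{l:compare} gives $\lambda$.

\emph{The map $\gamma$.} As $(B)$ implies $(C)$, we can take $\gamma=\lambda\circ\kappa$.
\end{proof}

\textbf{Remarks.} (a) The construction of $\lambda$ uses only that $c$ is summable and that the one metric $\sigma\in\M$ is totally bounded. The additional hypothesis $(D)$ of \cite[Theorem~4.18]{GHKLW} is not needed.

(b) Connectedness serves only to make $d$ and $\varrho$ finite. If these metrics may take the value $\infty$, the proof applies unchanged to disconnected graphs.

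\section{Complements and a counterexample}\label{s:complements}

We close with two known results accompanying Theorem~\ref{t:main} and with an example concerning the assumption on $c$.

\subsection{$(D)\Longrightarrow(C)$}
For $c\equiv0$, the next statement is due to Puchert \cite{Puc}, as is the idea of using the distance to a large finite set. His proof invokes the finiteness of the $\varrho$-diameter, which \cite{GHKLW} derives from the closed graph theorem. Summing the distance functions makes this unnecessary.

\begin{proposition}
If $c$ is summable, then $(D)$ implies $(C)$.
\end{proposition}

\begin{proof}
Let $\sigma\in\M$ with $\sigma\le1$. Take non-empty finite sets $S_1\subseteq S_2\subseteq\dots$ with union $X$ and put $g_n(x)=\min_{z\in S_n}\sigma(z,x)$. Then, $0\le g_n\le1$, $|g_n(x)-g_n(y)|\le\sigma(x,y)$ and $g_n$ vanishes on $S_n$. Dominated convergence gives $\ow Q(g_n)\to0$, and after passing to a subsequence we have $\ow Q(g_n)^{1/2}\le2^{-n}$.

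The series $g=\sum_n g_n$ has only finitely many non-zero terms at each vertex. By the triangle inequality for $\ow Q^{1/2}$ and Fatou's lemma, $\ow Q(g)\le1$. Hence, $g$ is bounded by $(D)$. As $(g_n)$ is decreasing, $ng_n\le g$. Thus, every vertex lies within distance $\|g\|_\infty/n$ of the finite set $S_n$.
\end{proof}

\subsection{$K=R$}
Under $(D)$, the space $K$ of \cite{GHKLW} is the space of characters of the $C^\ast$-subalgebra $\mathcal A^+$ of $\ell^\infty(X)$ generated by $\ow D$ and $1$. Since $K$ is defined through an algebra, the Stone--Weierstrass theorem does enter here.

\begin{proposition}
If $(D)$ holds, then $\mathcal A^+=\{f|_X:f\in C(R)\}$, and $K$ is canonically homeomorphic to $R$.
\end{proposition}

\begin{proof}
For $f,g\in\B$, the identity
$$(fg)(x)-(fg)(y)=f(x)(g(x)-g(y))+g(y)(f(x)-f(y))$$
gives $\ow Q(fg)\le2\|f\|_\infty^2\ow Q(g)+2\|g\|_\infty^2\ow Q(f)$. So, $\ow D+\C1=\B+\C1$ is a unital subalgebra of $C(R)$ which is closed under conjugation and separates points. By the Stone--Weierstrass theorem, it is dense. As restriction to $X$ is isometric, the first claim follows. The second follows since the space of characters of $C(R)$ is homeomorphic to $R$ via point evaluation.
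\end{proof}

\subsection{Non-summable $c$}
The assumption on $c$ in $(B)\Longrightarrow(C)$ cannot be dropped. This is seen from a graph considered in \cite[Subsection~4.1]{GHKLW}.

\begin{example}
Let $X=\N$, let $b(n,k)=1$ if $|n-k|=1$ and $b(n,k)=0$ otherwise, and let $c(n)=n$. Every $f\in\E$ satisfies $|f(n)|\le n^{-1/2}$. Hence, $\varrho(n,k)\le n^{-1/2}+k^{-1/2}$ and $(B)$ holds. The metric $\sigma(n,k)=|\log n-\log k|$ is unbounded and satisfies $W(\sigma)\le\sum_n n^{-2}$, so $(C)$ fails.
\end{example}

\appendix

\section{The two descriptions of $R$}\label{a:R}

The definition in \cite[Appendix~B]{GHKLW} starts from a locally compact Hausdorff space $Y$ in which $X$ is open and dense, such that the functions in $\B$ extend to elements of $C_0(Y)$ which separate points and have no common zero. It then takes $R'=Y$ if $c$ is summable, and the one-point compactification $R'=Y\cup\{\infty\}$ otherwise.

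\begin{proposition}
Such a space $Y$ exists and, for any choice of it, $R'$ is canonically homeomorphic to $R$.
\end{proposition}

\begin{proof}
For $x\in X$, the open set $\{p\in R:1_x(p)\ne0\}\setminus\{x\}$ misses $X$ and is therefore empty. So, $X$ is open in $R$, and removing from $R$ the common zeros of $\B$ gives a space $Y$ as required.

Now, let $Y$ be any such space. If $c$ is summable, then $1\in\B$. Hence, $1\in C_0(Y)$ and $Y$ is compact. If $c$ is not summable, then $Y$ is not compact. Indeed, otherwise there would be $f_1,\dots,f_n\in\B$ with $\sum_i|f_i|^2\ge1$, which gives $c(X)\le\sum_i\ow Q(f_i)<\infty$. Thus, $X$ is dense in $Y\cup\{\infty\}$, and $\infty$ is the only common zero of $\B$. In both cases, $R'$ satisfies Definition~\ref{d:R}.
\end{proof}

\end{document}
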